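\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ol}{\overline}
\newcommand{\p}{\partial}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
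\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\title[Logarithmic Lie algebras and normal forms]{Linearization of logarithmic Lie algebras\\ by a normal form of the equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granger and Schulze proved that the completely reducible part of the Lie algebra of linear parts of logarithmic vector fields along a hypersurface singularity is realized, in suitable formal coordinates, by linear logarithmic vector fields.
We give a short proof of all six assertions of their theorem.
The equation is brought into an invariant complement of the tangent space to its orbit under contact transformations tangent to the identity.
The lifting, its linearity and the homogeneity of the equation then follow together from one identity.

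As an application, we recover their lower bound for the dimension of the singular locus, with a sign corrected.
\end{abstract}

\maketitle

\section{Linear parts of logarithmic vector fields}\label{sec1}

Let $\sO=\CC[[x_1,\dots,x_n]]$, with maximal ideal $\fm$ and cotangent space $V=\fm/\fm^2$, and let $D$ be the formal hypersurface with equation $0\ne f\in\fm$.
Put $\Delta=\fm\cdot\Der_\CC(\sO)$ and $\Delta^k=\fm^k\cdot\Delta$, so that $[\Delta^k,\Delta^l]\subset\Delta^{k+l}$.
Truncation defines maps of Lie algebras
\[
\pi_k\colon\Delta\to\Delta/\Delta^{k+1}\subset\gl(\fm/\fm^{k+2}),\quad k\ge0,
\]
and $\pi_0(\delta)\in\gl(V)$ is the \emph{linear part} of $\delta$.
Each coordinate system determines a Lie algebra section $\phi\colon\gl(V)\to\Delta$ of $\pi_0$, whose image consists of the \emph{linear} vector fields $\sum a_{ij}x_i\p_j$, $a_{ij}\in\CC$.
Linear changes of coordinates do not affect $\phi$.

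We study the Lie algebras
\[
\fl=\{\delta\in\Delta\mid\delta f\in\sO f\},\qquad
\ol\fl=\fl/\fm\fl,\qquad
\fl_0=\pi_0(\fl),
\]
which are related by surjections $\fl\to\ol\fl\to\fl_0$.
Granger and Schulze \cite{GS09} take $f$ to be convergent and reduced, and assume that all logarithmic vector fields vanish at the origin.
By flatness of completion, $\fl$ is then the completion of K.~Saito's module $\Der(-\log D)$ \cite{Sai80}, and $\ol\fl$ is their \emph{initial logarithmic Lie algebra}.
We shall not need these hypotheses.

The question is how much of $\fl_0$ can be realized by linear vector fields in $\fl$.

\begin{Example}
The logarithmic vector fields of the cusp $f=x^2+y^3$ are generated by $3x\p_x+2y\p_y$ and $2x\p_y-3y^2\p_x$.
The first one is linear.
The nilpotent linear part of the second one has no linear lift to $\fl$ in any coordinates.
Such a lift could be written as $x'\p_{y'}$, and since $\sO f$ is prime, $\p_{y'}$ would be logarithmic as well.
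\end{Example}

Complete reducibility removes this obstruction.

\begin{Proposition}\label{key}
Let $\fg_0\subset\fl_0$ be a Lie subalgebra acting completely reducibly on $S^kV=\fm^k/\fm^{k+1}$ for all $k$.
Then there are coordinates and a generator $g$ of $\sO f$ such that $\phi(A)g\in\CC g$ for all $A\in\fg_0$.
In particular, $\phi(\fg_0)\subset\fl$.
\end{Proposition}

In Section~\ref{sec2} we prove this proposition and deduce the main theorem of \cite{GS09}, restated as Theorem~\ref{main}.
The original proof normalizes vector fields, in four separate limiting processes.
It lifts a Levi factor through the tower of jet algebras, lifts a toral subalgebra by the iterated Poincar\'e--Dulac normalization of \cite{GS06}, applies an equivariant form of Hermann's linearization \cite{Her68}, and adjusts the equation by a unit.
It also uses that $\fl_0$ is the Lie algebra of an algebraic group.
Other treatments exist for the semisimple part, by Cerveau \cite{Cer79} and by Laurent-Gengoux and Ryvkin \cite{LR20} in the setting of singular foliations, and for the toral part, by del Valle Rodr\'iguez \cite{dV25}.
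M\"uller and Hauser \cite{Mue86,HM89} approach the corresponding problem for automorphism groups through Levi subgroups of algebraic groups.

We use none of these results.
Only the equation is normalized, and only once.
After that, a logarithmic vector field with linear part in $\fg_0$ stays logarithmic when its nonlinear terms are dropped, see \eqref{identity}.

The normalization itself is classical.
It is Belitskii's normal form for filtered group actions \cite{Bel77}, \cite[\S5]{BK10}, a close relative of the complete transversals of \cite{BKP97}.
That a normal form can force symmetries to be linear is familiar from the theory of Chern and Moser \cite{CM74}.
Our contribution is the observation that this normal form, taken with $\fg_0$-invariant complements, replaces all four processes above.
Lemma~\ref{replica} is the standard argument with Chevalley's replicas \cite{Che43}, compare \cite[Lem.~1.4]{Sai71}.
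Part (b) of the theorem is then an instance of the structure theory of decomposable Lie algebras \cite[Ch.~VII, \S5]{Bou}, and we include its short proof.

In Section~\ref{sec3} we revisit the application to the singular locus.
The convergence results of \cite[\S3]{GS09} are derived there from the formal theorem, and we do not reprove them.

\section{Normal forms and the structure theorem}\label{sec2}

Denote by $\ol\fr$ and $\fr_0$ the solvable radicals of $\ol\fl$ and $\fl_0$.
Following \cite{GS09}, the \emph{formal radical} of $\fl$ is $\fr=\fl\cap\pi_0^{-1}(\fr_0)$, and a \emph{formal Levi decomposition} is a splitting $\fl=\fs\oplus\fr$ in which $\fs$ is a subalgebra.
A subalgebra $\fc\subset\fl$ is a \emph{formal Cartan subalgebra} if each $\pi_k(\fc)$ is nilpotent and is its own normalizer in $\pi_k(\fl)$.
The \emph{semisimple part} of $\delta\in\Delta$ in given coordinates is the image under $\phi$ of the semisimple part of $\pi_0(\delta)$.

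Let $\ft$ be a space of diagonal linear vector fields.
Collecting monomials writes each series or vector field $\eta$ as an $\fm$-adically convergent sum of components $\eta_\chi$ of weight $\chi\in\ft^*$.
We call $\eta$ \emph{$\ft$-homogeneous} if it has a single component.
A subspace is \emph{$\ft$-graded} if it contains the components of all its elements.

\begin{Theorem}[{Granger--Schulze \cite[\S2]{GS09}}]\label{main}
For every Levi decomposition $\ol\fl=\ol\fs\oplus\ol\fr$ there is a coordinate system, with section $\phi$, for which the following hold.
\begin{enumerate}
\item[(a)] The decomposition lifts to a formal Levi decomposition $\fl=\fs\oplus\fr$ with $\fs$ linear.
\item[(b)] One has $\fr_0=\fd_0\oplus\fn_0$, where $\fn_0$ is a nilpotent ideal of $\fl_0$ and $\fd_0$ is an Abelian subalgebra of semisimple elements commuting with $\fs_0=\pi_0(\fs)$.
\item[(c)] One has $\fs=\phi(\fs_0)$, and $\fd=\phi(\fd_0)$ is an Abelian subalgebra of $\fr$ of semisimple elements commuting with $\fs$.
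Moreover $\fr=\fd\oplus\fn$ with $\fn=\fl\cap\pi_0^{-1}(\fn_0)$.
\item[(d)] For any Cartan subalgebra $\fh\subset\fs$, the centralizer $\fc$ of $\fh\oplus\fd$ in $\fl$ is a formal Cartan subalgebra.
The semisimple parts of its elements form exactly $\fh\oplus\fd$.
\item[(e)] The action of $\fs\oplus\fd$ on $V$ is defined over $\QQ$ in these coordinates.
\item[(f)] The ideal $\sO f$ has an $(\fh\oplus\fd)$-homogeneous generator.
Both $\fs$ and $\fr$ are $\fh$-graded and $\fd$-graded, and the $\fd$-grading of $\fs$ is trivial.
\end{enumerate}
\end{Theorem}

We use the Artin--Rees lemma, Krull's theorem that submodules of finite $\sO$-modules are closed, Engel's theorem, and the following textbook facts on finite-dimensional complex Lie algebras $\fa$.
\begin{enumerate}
\item[(L1)] If $\fa\subset\gl(V)$, then $\rad\fa$ is triangularizable and $[\fa,\rad\fa]$ consists of nilpotent endomorphisms \cite[Ch.~I, \S5.3]{Bou}.
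\item[(L2)] Any two Levi factors of $\fa$ are conjugate under $e^{\ad z}$ for some $z\in[\fa,\rad\fa]$ \cite[Ch.~I, \S6.8]{Bou}.
\item[(L3)] Let $\fa$ be semisimple and $M$ a finite-dimensional $\fa$-module.
Then $M$ is completely reducible.
A Cartan subalgebra of $\fa$ is its own centralizer and is diagonalizable on $M$.
A given Chevalley basis of $\fa$ acts by rational matrices in some basis of $M$ \cite[\S\S6.3, 15.3, 20.1, 27.1]{Hum72}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{key}]
Start with any coordinates and write $A$ for $\phi(A)$.
Let $P_k\cong S^kV$ be the space of forms of degree $k$, and $p_k\in P_k$ the component of $p\in\sO$.
Consider the $\sO$-module $\fk=\fm\oplus\Delta^1$ of operators
\[
L=b+\xi\colon p\mapsto bp+\xi(p),\quad b\in\fm,\ \xi\in\Delta^1.
\]
They map $\fm^k$ into $\fm^{k+1}$.
For $h\in\sO$ the set $\fk h$ is an ideal, and we put
\[
I_k(h)=\{p_k\mid p\in\fk h\cap\fm^k\}\subset P_k.
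\]

\emph{Step 1: an invariant complement.}
If $\delta\in\fl$ and $\delta f=af$, then
\[
\delta(bf+\xi f)=\bigl(\delta(b)+ab+\xi(a)\bigr)f+\bigl([\delta,\xi]+a\xi\bigr)f\in\fk f.
\]
So $\fl$ preserves $\fk f$, and hence $\fl_0$ preserves $I_k(f)$.
Choose $\fg_0$-stable complements
\[
P_k=I_k(f)\oplus N_k,\qquad N=\prod_{k\ge0}N_k\subset\sO.
\]

\emph{Step 2: moving $f$ into $N$.}
Let $K$ be the group of operators $\kappa\colon p\mapsto u\,\psi(p)$, where $u\in1+\fm$ and $\psi$ is a $\CC$-algebra automorphism of $\sO$ inducing the identity on $V$.
It contains $e^L$ for $L=b+\xi\in\fk$, because $L(pq)=L(p)q+p\,\xi(q)$ gives $e^L(q)=e^L(1)\,e^\xi(q)$.
Each $\kappa\in K$ normalizes $\fk$: this is clear for $\psi$, and $u\xi u^{-1}=\xi-\xi(u)/u$.
Thus $\fk(\kappa f)=\kappa(\fk f)$.
Since $\kappa$ induces the identity on every $\fm^k/\fm^{k+1}$, all $h\in Kf$ satisfy
\begin{equation}\label{orbit}
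I_k(h)=I_k(f)\quad(k\ge0),\qquad
\fk h\cap\fm^k\subset\fm^{k-c}\,\fk h\quad(k\ge c),
\end{equation}
where $c$ is an Artin--Rees constant for the ideal $\fk f$.

Suppose that $h\in Kf$ has $h_j\in N_j$ for all $j<k$.
By \eqref{orbit} there is an $L_k\in\fk$, lying in $\fm^{k-c}\fk$ if $k\ge c$, such that $L_kh\in\fm^k$ and $(h+L_kh)_k\in N_k$.
As
\[
e^{L_k}h\equiv h+L_kh\mod\fm^{k+1},
\]
the series $e^{L_k}h\in Kf$ satisfies the same hypothesis for $k+1$.
Begin with $h=f$ and $k=0$.
Since $L_k\sO\subset\fm^{k-c}$ for $k\ge c$, the products $e^{L_k}\cdots e^{L_0}$ converge to an element of $K$.
It takes $f$ to a series $h=u\,\psi(f)\in N$.
Moreover
\[
N\cap\fk h=0,
\]
because the lowest form of a nonzero element would lie in some $N_k\cap I_k(h)=0$.

\emph{Step 3: dropping the nonlinear terms.}
Let $A\in\fg_0$ be the linear part of $\delta\in\fl$.
Then $\psi\delta\psi^{-1}=A+\xi$ with $\xi\in\Delta^1$, and this vector field preserves $\sO h$.
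Write $(A+\xi)h=(\alpha+b)h$ with $\alpha\in\CC$ and $b\in\fm$.
Since $A$ preserves $N$,
\begin{equation}\label{identity}
Ah-\alpha h=bh-\xi h\in N\cap\fk h=0.
\end{equation}
The coordinates $\psi^{-1}(x_i)$ have the section $A\mapsto\psi^{-1}A\psi$.
So they and $g=\psi^{-1}(h)=\psi^{-1}(u)f$ are as required.
\end{proof}

Let $A$ be an endomorphism of a finite-dimensional space and let $\rho\colon\CC\to\CC$ be $\QQ$-linear.
Define $A^\rho$ to be multiplication by $\rho(\alpha)$ on the generalized $\alpha$-eigenspace of $A$.
It is semisimple and is a polynomial in $A$.
For $\rho=\mathrm{id}$ it is the semisimple part of $A$.

\begin{Lemma}\label{replica}
If $A\in\fl_0$, then $A^\rho\in\fl_0$.
\end{Lemma}

\begin{proof}
Let $\delta\in\fl$ have linear part $A$, and let it act on $\sO/\fm^k$, $k\ge2$.
By the Leibniz rule, its generalized eigenspaces form a grading of this algebra.
As $\rho$ is additive, $\delta^\rho$ is a derivation of $\sO/\fm^k$.
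It preserves the images of $\fm$ and $\sO f$, being a polynomial in $\delta$, and it induces $A^\rho$ on $V$.
Lifting its values on the $x_i$ gives an element of $\phi(A^\rho)+\Delta^1$ that maps $f$ into $\sO f+\fm^k$.
Therefore
\[
\phi(A^\rho)f\in\bigcap_{k}\,(\sO f+\Delta^1f+\fm^k)=\sO f+\Delta^1f
\]
by Krull's theorem.
This says that $A^\rho\in\fl_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The kernel $\ol\fu$ of $\ol\fl\to\fl_0$ is the image of $\fl\cap\Delta^1$.
It is nilpotent, since $\fl\cap\Delta^k\subset\fm\fl$ for large $k$ by Artin--Rees.
Hence $\ol\fr$ is the preimage of $\fr_0$ and the image of $\fr$, and $\ol\fs$ maps isomorphically onto a Levi factor $\fs_0$ of $\fl_0$.

\smallskip
(b)
By (L1), the nilpotent endomorphisms in $\fr_0$ form a strictly triangular subspace $\fn_0$ containing $[\fl_0,\fr_0]$.
It is therefore a nilpotent ideal.
Let $\fd_0\subset\fl_0$ be maximal among the Abelian subalgebras of semisimple elements that commute with $\fs_0$.
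Then $\fd_0\subset\fr_0$, because $\fl_0/\fr_0\cong\fs_0$ has trivial center.
Put $\fg_0=\fs_0\oplus\fd_0$.
Lemma~\ref{replica} and maximality give
\begin{equation}\label{max}
A\in\fl_0,\ [A,\fg_0]=0\quad\Longrightarrow\quad A^\rho\in\fd_0\ \text{ for all }\rho.
\end{equation}
Applying (L3) to the weight spaces of $\fd_0$ shows that $\fg_0$ acts completely reducibly on $\fr_0$ and on all $S^kV$.
In particular, $\fr_0$ is spanned by $[\fg_0,\fr_0]\subset\fn_0$ and the elements $A\in\fr_0$ commuting with $\fg_0$.
By \eqref{max}, such an $A$ has its semisimple part in $\fd_0$, and hence its nilpotent part in $\fn_0$.
Thus $\fr_0=\fd_0\oplus\fn_0$.

\smallskip
(a) and (c)
Take coordinates and $g$ from Proposition~\ref{key}, and put $\fs=\phi(\fs_0)$ and $\fd=\phi(\fd_0)$.
These lie in $\fl$, so $\fl=\fs\oplus\fr$ and $\fr=\fd\oplus\fn$.
It only remains to arrange that $\fs$ maps onto the prescribed $\ol\fs$.
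The image of $\fs$ in $\ol\fl$ is a Levi factor of $\ol\fs\oplus\ol\fu$.
By (L2), it is carried to $\ol\fs$ by $e^{\ad\ol\nu}$, where $\ol\nu\in\ol\fu$ is the class of some $\nu\in\fl\cap\Delta^1$.
The automorphism $e^\nu$ of $\sO$ preserves $\sO f$ and induces the identity on $V$.
Replace $x_i$ and $g$ by $e^\nu(x_i)$ and $e^\nu(g)$.
This replaces $\phi$ by $e^{\ad\nu}\circ\phi$, and the new $\fs$ lifts $\ol\fs$.

\smallskip
(f)
Let $\ft$ be one of $\fh\oplus\fd$, $\fh$, $\fd$.
It is diagonal after a linear change of coordinates, and $g$ is $\ft$-homogeneous by construction.
So $\delta g=ag$ implies $\delta_\chi g=a_\chi g$ for all $\chi\in\ft^*$, which shows that $\fl$ is $\ft$-graded.
Then so is $\fr$, as $\pi_0$ respects weights and $\fr_0$ is an ideal of $\fl_0$.
Finally, $\fs$ has its root decomposition under $\fh$, and $[\fd,\fs]=0$.

\smallskip
(d)
Let $\ft=\fh\oplus\fd$.
The summands of $\fl=\fs\oplus\fd\oplus\fn$ are $\ft$-stable, so $\fc=\ft\oplus(\fc\cap\fn)$ by (L3).
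For $\tau\in\ft$ and $\nu\in\fc\cap\fn$, the sum $\pi_0(\tau)+\pi_0(\nu)$ is a Jordan decomposition.
Hence $\tau+\nu$ has semisimple part $\tau$.

Elements of $\fn$ are nilpotent on $V$, hence on each $S^jV$, hence on $\fm/\fm^{k+2}$.
As $\ft$ is central in $\fc$, Engel's theorem shows that $\pi_k(\fc)$ is nilpotent.
Since $\fl$ is $\ft$-graded, $\pi_k(\fc)$ is the weight zero part of $\pi_k(\fl)$.
If $\eta\in\pi_k(\fl)$ normalizes it, then $[\pi_k(\tau),\eta]=\sum_\chi\chi(\tau)\eta_\chi$ has weight zero for all $\tau\in\ft$.
This forces $\eta=\eta_0\in\pi_k(\fc)$.
The same computation shows that $\fc$ is its own normalizer in $\fl$.

\smallskip
(e)
Given $A\in\fd_0$, choose a $\QQ$-basis $\beta_1,\dots,\beta_m$ of the $\QQ$-span of its eigenvalues, and extend the dual basis to $\QQ$-linear maps $\rho_j\colon\CC\to\QQ$.
Then $A=\sum_j\beta_jA^{\rho_j}$, and $A^{\rho_j}\in\fd_0$ by \eqref{max}.
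So $\fd_0$ has a basis that acts by rational scalars on each $\fd_0$-weight space of $V$.
These spaces are $\fs_0$-modules.
By (L3), they have bases in which a fixed Chevalley basis of $\fs_0$ acts by rational matrices.
Passing to the resulting basis of $V$ is a linear change of coordinates, so $\phi$ is unchanged.
\end{proof}

\begin{Remark}\label{invariant}
The equation $g$ is an eigenvector of all of $\fs\oplus\fd$.
Since $\fs=[\fs,\fs]$, it is annihilated by $\fs$.
\end{Remark}

\section{Weights and the singular locus}\label{sec3}

Keep the notation of Theorem~\ref{main}, and let $W\subset\fh^*$ be the set of weights of $V$.
For $C\subset W$, denote by $d(C)$ the sum of the dimensions of the corresponding weight spaces.

\begin{Corollary}\label{sing}
Let $f$ have order $k\ge2$.
If no sum of $k-1$ or more elements of $C\subset W$, repetitions allowed, lies in $-W$, then $\dim\Sing D\ge d(C)$.
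\end{Corollary}

\begin{proof}
After a linear change, each coordinate $x_i$ has a weight $w_i\in W$.
By Remark~\ref{invariant}, $\p_ig$ has weight $-w_i$, and its order is at least $k-1$.
So each of its monomials contains some $x_j$ with $w_j\notin C$.
These $x_j$ define a linear space of dimension $d(C)$ on which all $\p_ig$ vanish, and therefore $g$ does too.
\end{proof}

\begin{Remark}
In the arXiv version of \cite[\S4]{GS09}, this bound is stated for $k\ge3$ with $W$ in place of $-W$.
The two statements agree when $W=-W$, but in general the sign is needed.
Let $f$ be the determinant of a generic $3\times3$ matrix, so that $k=3$ and $\fs=\sll_3\oplus\sll_3$.
Let $C$ consist of the weights of the six entries in the first two rows.
The element $\diag(1,1,-2)\in\fh$ that scales the rows takes the value $1$ on $C$ and values at most $1$ on $W$.
Hence no sum of two or more elements of $C$ lies in $W$.
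But $d(C)=6$, whereas $\Sing D$ consists of the matrices of rank at most one and has dimension $5$.
\end{Remark}

\end{document}
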